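\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]
\newcommand{\Rc}{\check{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}
\begin{center}
{\Large\bfseries Domain wall partition functions\\ beyond rank one\par}
\vspace{2cm}
\textbf{Abstract}\vspace{5mm}

\begin{minipage}{12.7cm}
We compute the domain wall partition function, at generic anisotropy, for the vertex
models attached to all minuscule and cominuscule fundamental representations of quantum
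affine algebras. These include the exterior power, vector and spinor models and the
exceptional models $E_6$ and $E_7$. A functional relation shows that the partition
function is produced by a product of Macdonald operators acting on the Macdonald kernel,
with both parameters $q$ and $t$ fixed by the model. We obtain the ferroelectric
asymptotics of all cominuscule models. For exterior powers the formula is a single
determinant, from which we also find the disordered and antiferroelectric free energies.
\end{minipage}
\vskip 1.5cm
{\small PACS numbers: 05.50.+q, 02.30.Ik}
\vskip 0.1cm
{\small Keywords: Domain wall boundaries, Functional relations,\\
Quantum affine algebras, Macdonald polynomials}
\end{center}

\newpage
\tableofcontents

\section{Introduction}
\label{sec:intro}

The six-vertex model with domain wall boundaries originates in Korepin's study of the
norms of Bethe vectors \cite{Korepin}. Izergin expressed its partition function as a
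determinant \cite{Izergin}, and much of what is known about the model rests on that
formula. It led to the discovery that the bulk free energy depends on the boundary
conditions \cite{KZJ,ZJ}, and later to rigorous asymptotics in the various regimes
\cite{BF,BLf,BLaf}. The partition function is also known for the elliptic SOS model
\cite{Rosengren,PRS,Galleas} and for higher spin \cite{CFK}. Of particular relevance
here is the approach of Galleas \cite{Galleas}, who derived a functional equation for it
from the exchange relation between a diagonal and an off-diagonal entry of the monodromy
matrix.

All of these models are built on $\mathfrak{sl}_2$. Every quantum affine algebra has its
own vertex models and its own domain wall boundaries, but the formulae available for
them cover special situations only. For the vector representation of $\mathfrak{sl}_n$
certain partition functions reduce to those of the six-vertex model \cite{FW}. Dow and
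Foda found determinants for the $\mathfrak{so}_n$ vector models at discrete values of the
anisotropy \cite{DF}. Garbali treated the Izergin--Korepin nineteen-vertex model at a
root of unity \cite{Garbali}, and functional equations for nineteen-vertex models were
derived in \cite{BG}. We know of no formula at generic anisotropy for the orthogonal or
symplectic series, for spinors, or for an exceptional algebra.

In this work we give one formula for all these models. Let $P_\lambda$ be the Macdonald
polynomials, with Cauchy kernel $\Pi=\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y)$.
We prove that the partition function on the $L\times L$ lattice is
\begin{equation}
\label{intro}
Z_L(x|y)=\frac{1}{\Pi(x,y)}\sum_\lambda b_\lambda\,P_\lambda(x;q,t)\,P_\lambda(y;q,t)
\prod_{i=1}^{L}p(q^{\lambda_i}t^{L-i})\; ,
\end{equation}
where $p$ is a polynomial determined by a single Boltzmann weight. The parameter $t$ is
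the anisotropy, while $q$ records the Lie algebra. For instance, $q=t^{n/2-2}$ for the
vector representation of $\mathfrak{so}_n$, $q=t^2$ for spinors and $q=t^4$ for $E_7$.
Equivalent forms of (\ref{intro}) are a finite sum of explicit products and, in the
cominuscule case, Macdonald's hypergeometric series ${}_1\Phi_0$ in two sets of variables.

For $p(s)=1-s$ the right hand side of (\ref{intro}) does not depend on $q$ and equals
Izergin's determinant. This is due to Kirillov and Noumi \cite{KN} and Warnaar
\cite{Warnaar}, and it underlies Borodin's matching of vertex models with Macdonald
measures \cite{Borodin}. Formula (\ref{intro}) shows that the parameter $q$, invisible
in rank one, belongs to the models of higher rank. A different relation between lattice
partition functions and Macdonald theory, through shuffle algebras, is developed in
\cite{GZJ,GG}. Our proof does not use Korepin's recursions. As in \cite{Galleas}, it
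starts from a diagonal entry of the monodromy matrix and its exchange relation. The
triangular structure of such entries is familiar from \cite{MS,FM,MO}, and our last
step adapts the argument by which Macdonald diagonalises his operators \cite{Macdonald}.

The models are described in Section~\ref{sec:models}. In Section~\ref{sec:fun} we derive
a functional relation for the partition function, and we solve it in
Section~\ref{sec:partition}. Section~\ref{sec:thermo} treats the thermodynamic limit and
Section~\ref{sec:conclusion} lists what remains open. Four auxiliary results are proved
in the Appendices.

\section{Operatorial description of the models}
\label{sec:models}

Let $\mathfrak g$ be a simple Lie algebra and let $U=U_v(\mathfrak g)$ have generators
$E_j$, $F_j$, $K_j^{\pm1}$. Here $K_j$ acts on the weight $\mu$ by $v^{(\alpha_j,\mu)}$ and
\begin{equation}
\label{cop}
\Delta(E_j)=E_j\otimes1+K_j\otimes E_j\; ,\qquad
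\Delta(F_j)=F_j\otimes K_j^{-1}+1\otimes F_j\; .
\end{equation}
We take $0<v<1$. Identities between rational functions then extend to complex $v$.

\paragraph{Representations.} Each edge of the lattice carries one of the irreducible
$U$-modules $V$ of Table~\ref{tab}, with highest weight $\omega$ and highest weight
vector $e_+$. In each case exactly one simple root $\alpha$ is not orthogonal to
$\omega$, and we normalise the scalar product by $(\omega,\alpha)=1$. We put
\begin{equation}
t=v^2
\end{equation}
and define $q$ and $r$ by the table. A weight $\mu$ of $V$ has \emph{degree} $k$ if
$\alpha$ occurs with coefficient $k$ in $\omega-\mu$. Degrees add in tensor products.
The part of $V$ of degree $k$ is denoted by $V_k$, so that $V=V_0\oplus\dots\oplus V_r$
and $V_0=\mathbb{C}e_+$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
\hline
algebra & $V$ & $V_k$ & $r$ & $q$\\
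\hline
$A_n^{(1)}$ & $\Lambda^i\mathbb{C}^{n+1}$ &
$\Lambda^{i-k}\mathbb{C}^i\otimes\Lambda^k\mathbb{C}^{n+1-i}$ & $\min(i,n+1-i)$ & $v^2$\\
$B_n^{(1)}$ & vector & $1,\ 2n-1,\ 1$ & $2$ & $v^{2n-3}$\\
$C_n^{(1)}$ & $\omega=\omega_n$ & $\mathfrak{gl}_n$-module $(2^k)$ & $n$ & $v$\\
$D_n^{(1)}$ & vector & $1,\ 2n-2,\ 1$ & $2$ & $v^{2n-4}$\\
$D_n^{(1)}$ & half-spin & $\Lambda^{2k}\mathbb{C}^n$ & $\lfloor n/2\rfloor$ & $v^4$\\
$E_6^{(1)}$ & $27$ or $\overline{27}$ & $1,\ 16,\ 10$ & $2$ & $v^6$\\
$E_7^{(1)}$ & $56$ & $1,\ 27,\ 27,\ 1$ & $3$ & $v^8$\\
\hline
$B_n^{(1)}$ & spin & $\Lambda^k\mathbb{C}^n$ & $n$ & $v^4$\\
$C_n^{(1)}$ & vector & $1,\ 2n-2,\ 1$ & $2$ & $v^{2n}$\\
$A_{2n}^{(2)}$ & vector of $\mathfrak{so}_{2n+1}$ & $1,\ 2n-1,\ 1$ & $2$ & $-v^{2n-1}$\\
\hline
\end{tabular}
\caption{The models. We take $n\ge2$ for $B_n^{(1)}$ and $C_n^{(1)}$, and $n\ge4$ for $D_n^{(1)}$.}
\label{tab}
\end{table}

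The first seven rows are the \emph{cominuscule} cases, those in which $\alpha$ occurs
once in the highest root $\theta$. The next two rows complete the list of minuscule
representations. The last row contains the Izergin--Korepin model at $n=1$.

The module $V$ has a non-degenerate symmetric bilinear form for which $K_j$ is
self-adjoint and $E_j$ is adjoint to $K_jF_j$. By (\ref{cop}) the product form on
$V^{\otimes n}$ has the same properties. We normalise $(e_+,e_+)=1$ and write
$e_+^*=(e_+,\cdot\,)$.

\paragraph{The $R$-matrix.} The Boltzmann weights are the entries of the trigonometric
$R$-matrix $\Rc(z)$ in the homogeneous gradation. It commutes with the action of $U$ on
$V\otimes V$ and satisfies
\begin{equation}
\label{yb}
\Rc_1(z)\,\Rc_2(zz')\,\Rc_1(z')=\Rc_2(z')\,\Rc_1(zz')\,\Rc_2(z)\; ,
\end{equation}
where $\Rc_a$ acts on the factors $a$ and $a+1$. We shall use the following known facts.
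The decompositions and eigenvalues can be found in \cite{Jimbo,ZGB,DGZ,DGZt,DM}.
\begin{itemize}
\item[(R1)] Each $V_k$ is irreducible under the Levi subalgebra generated by all $K_j$
and by the $E_j,F_j$ with $\alpha_j\ne\alpha$. If $\nu_k$ is its highest weight, then
$V\otimes V=W_0\oplus\dots\oplus W_r$, where $W_k$ is irreducible of highest weight
$\omega+\nu_k$.
\item[(R2)] With $\cP_k$ the projector onto $W_k$, we have
$\Rc(z)=\sum_k\rho_k(z)\cP_k$. Here $\rho_0=\rho_{-1}=1$ and
\begin{equation}
\label{rho}
\rho_k(z)=\frac{z-c_k}{1-c_kz}\,\rho_{k'}(z)\; ,\qquad c_k=tq^{k-1}\; ,
\end{equation}
where $k'=k-1$ in the cominuscule cases and $k'=k-2$ in the others.
\item[(R3)] For a weight vector $\psi$, the vector $\Rc(0)(e_+\otimes\psi)$ is a multiple
of $\psi\otimes e_+$. In the untwisted cases the coefficient of $z^n$ in $\Rc(z)$ maps
$V[\mu]\otimes V$ into $\sum_\beta V\otimes V[\mu-n\theta+\beta]$. Here $V[\mu]$ is a
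weight space and $\beta$ runs over sums of positive roots, including zero.
\end{itemize}
Property (R3) is the triangular form of the universal $R$-matrix \cite{Drinfeld,FR}.
By (R2), $\Rc(z)$ is self-adjoint, it is regular at $z=0$ and $z=\infty$, and $\Rc(1)=1$.
Moreover $\rho_k$ has a pole at $z=1/c_k$, where $\rho_0,\dots,\rho_{k-1}$ are regular.

\paragraph{Domain wall boundaries.} Let $e_-\ne e_+$ be an extremal vector of $V$, that
is, a vector whose weight lies in the Weyl orbit of $\omega$. Normalise it by
$(e_-,e_-)=1$ and let $m$ be its degree. The main example is the lowest weight vector,
for which $m=r$. Put $\Omega_\pm=e_\pm^{\otimes L}$. The weight space of $\Omega_-$ in
$V^{\otimes L}$ is one-dimensional and its weight is conjugate to $L\omega$, so $\Omega_-$
lies in the submodule generated by $\Omega_+$. In particular
\begin{equation}
\label{fix}
\Rc(z)\,(e_\pm\otimes e_\pm)=e_\pm\otimes e_\pm\; .
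\end{equation}

For $x=(x_1,\dots,x_L)$ and $y=(y_1,\dots,y_L)$ we define operators on $V^{\otimes2L}$ by
\begin{equation}
\label{mono}
\cT_j(\zeta)=\Rc_j(x_1\zeta)\,\Rc_{j+1}(x_2\zeta)\cdots\Rc_{j+L-1}(x_L\zeta)\; ,\qquad
\cR(x|y)=\cT_L(y_L)\cdots\cT_1(y_1)\; .
\end{equation}
The partition function is
\begin{equation}
\label{pf}
Z_L(x|y)=\big(\Omega_+\otimes\Omega_-\,,\ \cR(x|y)\;\Omega_+\otimes\Omega_-\big)\; .
\end{equation}
In graphical terms, row $i$ crosses column $j$ with the weights $\Rc(x_iy_j)$. Every row
enters the lattice in the state $e_+$ and leaves it in the state $e_-$, and every column
enters as $e_-$ and leaves as $e_+$. We write $Z_1(z)$ for the weight of the single vertex
with $x_1y_1=z$. As shown in Appendix~\ref{app:sym}, $Z_L$ is symmetric in $x$, it is
symmetric in $y$, and
\begin{equation}
\label{swap}
Z_L(x|y)=Z_L(y|x)\; .
\end{equation}

\paragraph{Macdonald polynomials.} We use $(z;q)_k=\prod_{j=0}^{k-1}(1-q^jz)$ and the
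following facts from \cite[Chapter~VI]{Macdonald}. The polynomials
$P_\lambda=P_\lambda(x;q,t)$, for partitions with at most $L$ parts, form a basis of the
symmetric polynomials in $x$. Each is the monomial symmetric function of $\lambda$ plus
terms which are lower in the dominance order. They satisfy
\begin{equation}
\label{cauchy}
\Pi(x,y):=\prod_{i,j=1}^L\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}
=\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y)\; ,\qquad
b_\lambda=\prod_{\square\in\lambda}\frac{1-q^{a}t^{l+1}}{1-q^{a+1}t^{l}}\; ,
\end{equation}
where $a$ and $l$ are the arm and the leg of the box. Let $T_i$ be the shift
$x_i\mapsto qx_i$. The Macdonald operator
\begin{equation}
\label{macd}
D(u)=\sum_{I\subseteq\{1,\dots,L\}}(-u)^{|I|}\,t^{\binom{|I|}{2}}
\prod_{i\in I,\ j\notin I}\frac{tx_i-x_j}{x_i-x_j}\prod_{i\in I}T_i
\end{equation}
acts on $P_\lambda$ with eigenvalue $\prod_i(1-uq^{\lambda_i}t^{L-i})$. Adding one to all
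$L$ parts of $\lambda$ multiplies $P_\lambda$ by $x_1\cdots x_L$. For $0<q,t<1$ the
coefficients of $P_\lambda$ are non-negative, and for $q=t$ it is the Schur polynomial.

\section{Functional relations}
\label{sec:fun}

The operator that we use is the diagonal entry of the monodromy matrix in which the
column enters and leaves in the state $e_+$. It acts on $V^{\otimes L}$ by
\begin{equation}
\label{Adef}
\cA(\zeta)\,\xi=(e_+^*\otimes1)\,\cT_1(\zeta)\,(\xi\otimes e_+)\; .
\end{equation}
From (\ref{yb}) we have
$\Rc_1(\zeta'/\zeta)\cT_2(\zeta')\cT_1(\zeta)=\cT_2(\zeta)\cT_1(\zeta')\Rc_{L+1}(\zeta'/\zeta)$.
Together with (\ref{fix}) this gives $[\cA(\zeta),\cA(\zeta')]=0$.

For $L=1$ we write $\cA(\zeta)=A(x_1\zeta)$. In Appendix~\ref{app:vac} we solve the
exchange relation obeyed by $A$ and find
\begin{equation}
\label{vac}
A(z)\big|_{V_k}=v^k\,\Lambda_k(z)\; ,\qquad \Lambda_k(z)=\frac{(z;q)_k}{(tz;q)_k}\; .
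\end{equation}
Note that $\Lambda_k(0)=1$ and $\Lambda_k(\infty)=t^{-k}$. The function $\Lambda_k$ has a
pole at $1/c_k$, where $\Lambda_0,\dots,\Lambda_{k-1}$ are regular. Hence the $\Lambda_k$
are linearly independent.

\paragraph{The framework.} We first express $Z_L$ through $\cA$. For $\xi,\eta\in V^{\otimes L}$
the coproduct gives
\[
\xi\otimes F_j\eta=F_j(\xi\otimes\eta)-F_j\xi\otimes K_j^{-1}\eta\; .
\]
The vector $\Omega_-$ is a polynomial in the $F_j$ applied to $\Omega_+$. By induction on
the length of its monomials we can therefore write
\[
\Omega_+\otimes\Omega_-=\sum_a g_a\,(\xi_a\otimes\Omega_+)\; ,
\]
where the sum is finite, the $g_a$ are monomials in the $F_j$, and $\xi_a\in V^{\otimes L}$.
We insert this in the right argument of (\ref{pf}). Each $g_a$ commutes with $\cR(x|y)$.
Its adjoint is a product of operators $E_jK_j^{-1}$, and so it sends
$\Omega_+\otimes\Omega_-$ to a vector of the form $\Omega_+\otimes\eta_a$. All columns now
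enter and leave in the state $e_+$, whence
\begin{equation}
\label{red}
Z_L(x|y)=\sum_a\big(\eta_a\,,\ \cA(y_L)\cdots\cA(y_1)\,\xi_a\big)\; .
\end{equation}
The vectors $\xi_a$ and $\eta_a$ do not depend on $x$ or $y$.

\paragraph{Triangular form.} Decompose $V^{\otimes L}$ into the blocks
$V_\bk=V_{k_1}\otimes\dots\otimes V_{k_L}$, with $\bk\in\{0,\dots,r\}^L$. Consider the
component of $\cA(\zeta)$ from $V_\bk$ to $V_{\bk'}$. After crossing the rows $L,L-1,\dots,n$
the column has degree $\sum_{i\ge n}(k_i-k_i')$, and this number cannot be negative. Thus
$\cA(\zeta)$ is block triangular for a fixed linear order of the blocks. If $\bk'=\bk$,
the column stays in the state $e_+$ throughout. By (\ref{vac}) the diagonal block is
then the scalar
\begin{equation}
\label{eig}
a_\bk(\zeta)=\prod_{i=1}^Lv^{k_i}\Lambda_{k_i}(x_i\zeta)\; .
\end{equation}

\paragraph{Spectral projectors.} We need to control the projectors of $\cA$ when the rows
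are far apart. Introduce the variables $\tau_i=x_{i+1}/x_i$ for $1\le i<L$, and the operator
\[
G=\sum_{n=1}^L\sigma_n\,\cA(\zeta/x_n)
\]
with constants $\zeta,\sigma_1,\dots,\sigma_L$. Since $\Rc$ is regular at $0$ and $\infty$,
for generic $\zeta$ the operator $G$ is a rational function of $\tau$ which is regular at
$\tau=0$. At that point $a_\bk(\zeta/x_n)$ is a non-zero constant times
$\Lambda_{k_n}(\zeta)$. If $\bk\ne\bk'$, then $k_n\ne k_n'$ for some $n$, and the two
corresponding functions of $\zeta$ differ. For generic constants the diagonal blocks
$G_\bk$ of $G$ are therefore pairwise distinct scalars at $\tau=0$.

By triangularity $\prod_\bk(G-G_\bk)=0$, so the operators
\[
\cQ_\bk=\prod_{\bk'\ne\bk}\frac{G-G_{\bk'}}{G_\bk-G_{\bk'}}
\]
are complementary projectors. They are rational in $\tau$ and regular at $\tau=0$.

In the filtration defined by the order of the blocks, the image of $\cQ_\bk$ lies in the
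step which ends with $V_\bk$, and it meets the preceding step only in zero. For any
$\zeta'$ the operator $\cA(\zeta')-a_\bk(\zeta')$ preserves this image, because it commutes
with $G$. It also maps the image into the preceding step. Consequently
\begin{equation}
\label{spec}
\cA(\zeta')=\sum_\bk a_\bk(\zeta')\,\cQ_\bk\; .
\end{equation}

\paragraph{Functional equation.} Substituting (\ref{spec}) into (\ref{red}) we obtain
\begin{equation}
\label{sum}
Z_L(x|y)=\sum_\bk C_\bk(\tau)\prod_{i,j=1}^L\Lambda_{k_i}(x_iy_j)\; ,
\end{equation}
with coefficients $C_\bk$ which are independent of $y$, rational in $\tau$ and regular at
$\tau=0$. The Macdonald kernel enters at this point, because
$T_i^k\,\Pi=\Pi\,\prod_j\Lambda_k(x_iy_j)$. Define the $q$-difference operator
$\cD=\sum_\bk C_\bk(\tau)\,T_1^{k_1}\cdots T_L^{k_L}$. Then (\ref{sum}) and (\ref{swap})
combine into
\begin{equation}
\label{FZ}
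\cD_x\,\Pi(x,y)=Z_L(x|y)\,\Pi(x,y)=\cD_y\,\Pi(x,y)\; ,
\end{equation}
where the subscript indicates the variables on which $\cD$ acts.

\section{The partition function}
\label{sec:partition}

The coefficients $C_\bk$ are not known explicitly, but (\ref{FZ}) determines $Z_L$ from
their values at the single point $\tau=0$. For $L=1$ they are constants $p_k$. Thus there
is a unique polynomial $p$ of degree at most $r$ such that
\begin{equation}
\label{pdef}
Z_1(z)=\sum_{k=0}^rp_k\Lambda_k(z)\; ,\qquad p(s)=\sum_{k=0}^rp_ks^k\; .
\end{equation}
Since $Z_1(1)=1$ and $\Lambda_k(1)=0$ for $k\ge1$, we have $p(0)=1$.

\paragraph{Asymptotic behaviour.} Put $y_j=z_j/x_j$ with generic $z_j$ and let
$\tau\to0$. In Appendix~\ref{app:asy} we show that the lattice then freezes away from its
diagonal, so that
\begin{equation}
\label{asy}
Z_L(x|y)\longrightarrow\prod_{i=1}^LZ_1(z_i)\; .
\end{equation}
In this limit $x_iy_j$ tends to $0$ for $j<i$ and to $\infty$ for $j>i$. The right hand
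side of (\ref{sum}) therefore tends to
$\sum_\bk C_\bk(0)\prod_it^{-k_i(L-i)}\Lambda_{k_i}(z_i)$. The linear independence of
the $\Lambda_k$ gives
\begin{equation}
\label{C0}
C_\bk(0)=\prod_{i=1}^Lp_{k_i}\,t^{k_i(L-i)}\; .
\end{equation}

\paragraph{Building up the solution.} The product $Z_L\Pi$ is a power series in the
variables $x_iy_j$, symmetric in $x$ and in $y$. Hence
\[
Z_L\,\Pi=\sum_{|\lambda|=|\mu|}M_{\lambda\mu}\,P_\lambda(x)P_\mu(y)\; ,
\]
and $M_{\lambda\mu}=M_{\mu\lambda}$ by (\ref{swap}). Taking the coefficient of $P_\mu(y)$ in
the first equality of (\ref{FZ}) we find
\begin{equation}
\label{DP}
b_\mu\,\cD P_\mu=\sum_\lambda M_{\lambda\mu}P_\lambda\; .
\end{equation}

Now $P_\mu$ equals $x^\mu=\prod_ix_i^{\mu_i}$ times a polynomial in $\tau$ with constant
term $1$. The coefficients of $\cD$ are power series in $\tau$. So $\cD P_\mu$ equals
$x^\mu$ times a power series in $\tau$, and by (\ref{C0}) the constant term of this series is
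\[
\sum_\bk C_\bk(0)\prod_{i=1}^Lq^{k_i\mu_i}=\prod_{i=1}^Lp(q^{\mu_i}t^{L-i})\; .
\]
If $|\lambda|=|\mu|$, the monomial $x^{\lambda-\mu}$ contains only non-negative powers of
the $\tau_i$ exactly when $\lambda\le\mu$ in the dominance order. It follows from
(\ref{DP}) that $M_{\lambda\mu}=0$ unless $\lambda\le\mu$, and that
$M_{\mu\mu}=b_\mu\prod_ip(q^{\mu_i}t^{L-i})$. Being both symmetric and triangular, $M$ is
diagonal. This proves our main result.

\paragraph{Theorem 1.} {\itshape For every model in Table~\ref{tab}, every extremal vector
$e_-$ and every $L$, we have the identity of power series
\begin{equation}
\label{main}
Z_L(x|y)\,\Pi(x,y)=\sum_\lambda b_\lambda\,P_\lambda(x;q,t)\,P_\lambda(y;q,t)
\prod_{i=1}^Lp(q^{\lambda_i}t^{L-i})\; ,
\end{equation}
with $p$ defined by (\ref{pdef}). Equivalently, if $p(s)=(1-u_1s)\cdots(1-u_ds)$, then
\begin{equation}
\label{main2}
Z_L(x|y)=\Pi(x,y)^{-1}\,D(u_1)\cdots D(u_d)\,\Pi(x,y)\; .
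\end{equation}}

\paragraph{Explicit formulae.} The polynomial $p$ is computed in Appendix~\ref{app:one}.
In all cominuscule cases
\begin{equation}
\label{pcom}
p(s)=(1-s)(1-q^{-1}s)\cdots(1-q^{1-m}s)\; ,
\end{equation}
where $m$ is the degree of $e_-$. For the vector models $C_n^{(1)}$ and $A_{2n}^{(2)}$, with
$e_-$ the lowest weight vector, $p(s)=(1-s)(1+ts/q)$. As an example, take the $E_7$ model
with $56$ states on each edge and domain walls between its highest and lowest weights.
Its partition function is $\Pi^{-1}D(1)D(t^{-4})D(t^{-8})\Pi$ with $q=t^4$.

Inserting (\ref{macd}) into (\ref{main2}) gives a finite sum over $d$-tuples of subsets
of $\{1,\dots,L\}$,
\begin{equation}
\label{finite}
Z_L=\sum_{I_1,\dots,I_d}\ \prod_{a=1}^d\Bigg[(-u_a)^{|I_a|}\,t^{\binom{|I_a|}{2}}
\prod_{\substack{i\in I_a\\ j\notin I_a}}\frac{tx_i^{(a)}-x_j^{(a)}}{x_i^{(a)}-x_j^{(a)}}
\prod_{i\in I_a}\prod_{j=1}^L\frac{1-x_i^{(a)}y_j}{1-tx_i^{(a)}y_j}\Bigg]\; .
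\end{equation}
Here $x_i^{(a)}=q^nx_i$, where $n$ is the number of indices $b<a$ with $i\in I_b$. This is
an identity of rational functions, so it holds for generic complex anisotropy.

\paragraph{Hypergeometric series.} With $p$ given by (\ref{pcom}), only partitions with
$\lambda_L\ge m$ contribute to (\ref{main}). Adding $m$ to all parts of $\lambda$ multiplies
$b_\lambda$ by $\prod_i(q^{\lambda_i}t^{L-i+1};q)_m/(q^{\lambda_i+1}t^{L-i};q)_m$, and the
denominator here is $\prod_ip(q^{\lambda_i+m}t^{L-i})$. After this shift (\ref{main}) reads
\begin{equation}
\label{shift}
Z_L\,\Pi=\prod_{i=1}^L(x_iy_i)^m\ \sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y)
\prod_{i=1}^L(q^{\lambda_i}t^{L-i+1};q)_m\; .
\end{equation}
Let $(a)_\lambda=\prod_i(at^{1-i};q)_{\lambda_i}$, and recall Macdonald's series
\cite{MacHyp}
\[
{}_1\Phi_0(a;x,y)=\sum_\lambda\frac{(a)_\lambda}{(t^L)_\lambda}\,b_\lambda P_\lambda(x)P_\lambda(y)\; .
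\]
Using $(aq^n;q)_m=(a;q)_m\,(aq^m;q)_n/(a;q)_n$ in (\ref{shift}) we obtain the following.

\paragraph{Corollary 2.} {\itshape For every cominuscule model,
\begin{equation}
Z_L(x|y)=\prod_{i=1}^L(x_iy_i)^m\,(t^i;q)_m\ \cdot\
\frac{{}_1\Phi_0(q^mt^L;x,y)}{{}_1\Phi_0(t^L;x,y)}\; .
\end{equation}}

\paragraph{Determinant formula.} For the exterior powers we have $q=t$. Then $b_\lambda=1$
and the $P_\lambda$ are Schur polynomials. By the Cauchy--Binet formula, the right hand
side of (\ref{main}) is $\det[\phi(x_iy_j)]$ divided by the Vandermonde determinants of $x$
and $y$, where $\phi(z)=\sum_{n\ge0}p(t^n)z^n$. The case $L=1$ identifies $\phi(z)$ with
$Z_1(z)/(1-z)$, and $Z_1$ is given by (\ref{Z1}). We arrive at a single determinant.

\paragraph{Corollary 3.} {\itshape For the model $A_n^{(1)}$ in any exterior power,
\begin{equation}
\label{det}
Z_L(x|y)=\frac{\prod_{i,j}(1-x_iy_j)}{\prod_{i<j}(x_i-x_j)(y_i-y_j)}\;
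\det_{1\le i,j\le L}\left[\frac{(t;t)_m\,(x_iy_j)^m}{(x_iy_j;t)_{m+1}}\right]\; .
\end{equation}}

\medskip
For $m=1$ this is Izergin's formula.

\section{Thermodynamic limit}
\label{sec:thermo}

We now let $L\to\infty$. The Boltzmann weights of a higher rank model need not all be
positive, so by the free energy we mean the limit of $-L^{-2}\log|Z_L|$. Recall that the
vertex with $e_+$ on all four edges has weight $1$. The names of the regimes are those
used for the case $m=1$.

\paragraph{Theorem 4.} {\itshape
\begin{itemize}
\item[(a)] Take any cominuscule model, and let $x_iy_j=z$ for all $i,j$, with $0<z<1$. Then
\begin{equation}
\label{ferro}
0\le z^{-mL}Z_L-\prod_{i\ge1}(t^i;q)_m\le\frac{m\,\varrho^L}{1-t}\; ,\qquad
\varrho=\left(\frac{\sqrt t+\sqrt z}{1+\sqrt{tz}}\right)^2<1\; .
\end{equation}
\item[(b)] Take an exterior power, and let $x_i,y_j>0$ with $1<x_iy_j<1/t$. If
$Z_L^{\rm 6v}$ denotes (\ref{det}) at $m=1$, then
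\begin{equation}
\label{af}
0<Z_L^{\rm 6v}\le Z_L\le(m\,t^{1-m})^L\,Z_L^{\rm 6v}\; .
\end{equation}
\item[(c)] Take an exterior power and continue $Z_L$ to $t=\ee^{2\ii\gamma}$ and
$x_iy_j=\ee^{2\ii\varphi}$, where $\gamma>0$ and $0<\varphi<\kappa:=\pi-m\gamma$. Then
\begin{equation}
\label{dis}
\lim_{L\to\infty}\frac{\log|Z_L|}{L^2}=\log\frac{\pi\sin\varphi}{\kappa\sin(\pi\varphi/\kappa)}\; ,
\end{equation}
and the error at finite $L$ is $O(1/L)$.
\end{itemize}}

By (b), the antiferroelectric free energy does not depend on $m$. It equals that of the
six-vertex model, which was computed in \cite{ZJ} and established rigorously in
\cite{BLaf}. In the disordered regime (c) it does depend on $m$. The case $m=1$ of the
regimes (a) and (c) was analysed in \cite{BLf} and \cite{ZJ,BF}.

\paragraph{Ferroelectric regime.} Take $x_i=y_j=\sqrt z$. The numbers
$b_\lambda P_\lambda(x)P_\lambda(y)/\Pi$ form a probability distribution, and we denote
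its expectation by $\mathbb E$. Put
\[
s_i=q^{\lambda_i}t^{L-i}\; ,\qquad s_i^0=t^{L-i}\; ,\qquad g(s)=(ts;q)_m\; .
\]
Then (\ref{shift}) says that $z^{-mL}Z_L=\mathbb E\prod_ig(s_i)$. On $[0,1]$ the function
$g$ is decreasing, with $0<g\le1$ and $|g'|\le m$. Since $s_i\le s_i^0$,
\begin{equation}
\label{f1}
0\le z^{-mL}Z_L-\prod_{i=1}^L(t^i;q)_m\le m\,\mathbb E\sum_i(s_i^0-s_i)\; .
\end{equation}

The expectation of $\sum_is_i$ is the coefficient of $-u$ in $\Pi^{-1}D(u)\Pi$. Following
\cite{BC} we write it as a contour integral. Summing the residues at $0$ and at the $x_i$,
first for distinct $x_i$ and then by continuity, we get
\[
1-(1-t)\,\mathbb E\sum_is_i=\oint_{|\zeta|=t^{-1/2}}\ \prod_{i=1}^L
\frac{(t\zeta-x_i)(1-\zeta y_i)}{(\zeta-x_i)(1-t\zeta y_i)}\ \frac{\dd\zeta}{2\pi\ii\zeta}\; .
\]
At $\zeta=t^{-1/2}\ee^{\ii\vartheta}$ each of the $L$ factors has modulus
\[
\frac{|\sqrt t-\sqrt z\,\ee^{\ii\vartheta}|^2}{|1-\sqrt{tz}\,\ee^{\ii\vartheta}|^2}
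=1-\frac{(1-t)(1-z)}{|1-\sqrt{tz}\,\ee^{\ii\vartheta}|^2}\le\varrho\; .
\]
As $(1-t)\sum_is_i^0=1-t^L$, the right hand side of (\ref{f1}) is at most
$m(\varrho^L-t^L)/(1-t)$. Finally, $\prod_{i\le L}(t^i;q)_m$ exceeds the infinite product by
at most $mt^L/(1-t)$. This proves (a).

\paragraph{Antiferroelectric regime.} The function in the determinant (\ref{det}) is
$\phi(z)=\sum_kp_k/(1-t^kz)$, with $p_0=1$. In the annulus $1<|z|<1/t$ it has the expansion
\[
\phi(z)=-\sum_{n\in\mathbb Z}w_m(n)\,z^n\; ,\qquad
w_m(n)=\begin{cases}1&n<m\; ,\\ 1-\prod_{j=0}^{m-1}(1-t^{n-j})&n\ge m\; .\end{cases}
\]
We have $w_1(n)=t^{\max(n,0)}$, and hence $w_1\le w_m\le m\,t^{1-m}w_1$. The Cauchy--Binet
formula gives
\[
Z_L=\prod_{i,j}(x_iy_j-1)\sum_{\lambda_1\ge\dots\ge\lambda_L}
s_\lambda(x)\,s_\lambda(y)\prod_{i=1}^Lw_m(\lambda_i+L-i)\; .
\]
The sum runs over $\lambda\in\mathbb Z^L$ and the $s_\lambda$ are Schur Laurent
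polynomials. All terms are positive, and (b) follows by comparing them one by one.

\paragraph{Disordered regime.} Define
\[
h(\varphi)=\frac{\prod_{j=1}^m\sin j\gamma}{\prod_{j=0}^m\sin(\varphi+j\gamma)}\; ,\qquad
f_\kappa(\varphi)=\frac{\pi}{\kappa\sin(\pi\varphi/\kappa)}
=\int_{\mathbb R}\frac{\ee^{\varphi s}\,\dd s}{1+\ee^{\kappa s}}\; ,
\]
and let $H_L[f]=\det[f^{(i+j)}(\varphi)]_{0\le i,j<L}$. Formula (\ref{det}) is the ratio of
$\det[\phi(x_iy_j)]$ to the Cauchy determinant $\det[1/(1-x_iy_j)]$. Its homogeneous limit is
\begin{equation}
\label{hank}
Z_L=\ee^{\ii mL\varphi}\,\frac{H_L[h]}{H_L[f_\pi]}\; .
\end{equation}
The Cauchy determinant also gives $H_L[f_\kappa]=f_\kappa(\varphi)^{L^2}\prod_{k<L}(k!)^2$.

The function $h$ is holomorphic in the strip $0<\mathrm{Re}\,\varphi<\kappa$ and decays
exponentially along it. Thus $h(\varphi)=\int_{\mathbb R}\ee^{\varphi s}w(s)\,\dd s$, where
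$w(s)$ is the integral of $h(\varphi)\ee^{-\varphi s}/2\pi\ii$ along a vertical line in the
strip. We move this line by $-\pi$ and use $h(\varphi-\pi)=(-1)^{m+1}h(\varphi)$. The poles
crossed are $\varphi=-j\gamma$ for $0\le j\le m$. Summing their residues with the finite
$q$-binomial theorem yields
\[
w(s)=\frac{\prod_{l=0}^{m-1}\big(1-\ee^{\gamma s+\ii\gamma(m-1-2l)}\big)}{1+(-1)^m\ee^{\pi s}}\; .
\]

The factors $l$ and $m-1-l$ are complex conjugate. They do not vanish when $l\ne m-1-l$,
since $m\gamma<\pi$. For odd $m$ the middle factor divided by the denominator is positive
and continuous. So $w(s)(1+\ee^{\kappa s})$ is a positive continuous function, and it tends
to $1$ as $s\to\pm\infty$. It therefore lies between two positive constants $\beta_1$ and
$\beta_2$. Heine's formula
\[
H_L[h]=\frac1{L!}\int_{\mathbb R^L}\prod_{i<j}(s_i-s_j)^2\prod_i\ee^{\varphi s_i}w(s_i)\,\dd s_i
\]
now gives $\beta_1^L\le H_L[h]/H_L[f_\kappa]\le\beta_2^L$. Together with (\ref{hank}) this
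proves (c).

\section{Concluding remarks}
\label{sec:conclusion}

We have solved the domain wall problem for the vertex models in Table~\ref{tab} by one
argument, which needs no explicit knowledge of their individual Boltzmann weights. The
Lie algebra enters through the poles of the $R$-matrix. These form a geometric
progression whose first term fixes $t$ and whose ratio fixes $q$. In the cominuscule
cases the partition function depends on the model only through $q$, $t$ and $m$.

Three questions are left open. First, for $q\ne t$ we have obtained the thermodynamic
limit only in the ferroelectric regime of the cominuscule models. In the other regimes the
series (\ref{main}) does not converge, and one would have to work with its continuation
(\ref{finite}). Second, our models are trigonometric. The step (\ref{red}) uses the
symmetry under $U_v(\mathfrak g)$, and we have not found its analogue for the face models
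which generalise the elliptic model of \cite{Galleas}. In rank one, Rosengren's formula
\cite{Rosengren} suggests that Ruijsenaars operators should replace $D(u)$. Third, the
algebras $G_2$, $F_4$ and $E_8$ have no minuscule or cominuscule representation, and they
are not covered here.

\appendix

\section{Asymptotic behaviour}
\label{app:asy}

Here we prove (\ref{asy}). By the symmetry in $x$ we may reverse the order of the rows.
Then every column meets the rows carrying $x_1,\dots,x_L$ in this order, and every row
meets the columns carrying $y_1,\dots,y_L$ in this order. At $\tau=0$ the vertex $(i,j)$
carries $\Rc(0)$ if $i>j$, $\Rc(z_i)$ if $i=j$, and $\Rc(\infty)$ if $i<j$. All these
matrices are finite.

Row $i$ enters in the state $e_+$ and first meets the columns $j<i$. By (R3) it stays in
the state $e_+$ at these vertices, and the columns do not change their state there. After
its diagonal vertex, column $j$ passes only through vertices of this kind, and it leaves
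the lattice as $e_+$. It is therefore in the state $e_+$ as soon as it leaves the vertex
$(j,j)$. By (\ref{fix}) all vertices with $i>j$ have weight $1$.

At the vertex $(1,1)$ the row enters as $e_+$, while the column enters as $e_-$ and leaves
as $e_+$. Conservation of weight forces the row to leave as $e_-$, so this vertex
contributes $Z_1(z_1)$. The row then meets the columns $j>1$, which enter as $e_-$. By
(\ref{fix}) these vertices have weight $1$ and change no state. Hence column $2$ reaches
the vertex $(2,2)$ as $e_-$, and the argument can be repeated down the diagonal.

\section{The diagonal entry at a single vertex}
\label{app:vac}

Here we prove (\ref{vac}). Let $F$ be the generator $F_j$ with $\alpha_j=\alpha$, and put
$f=Fe_+$. Define
\[
A(z)\psi=(e_+^*\otimes1)\Rc(z)(\psi\otimes e_+)\; ,\qquad
B(z)\psi=(e_+^*\otimes1)\Rc(z)(\psi\otimes f)\; .
\]

\paragraph{Consequences of the symmetry.} For $\alpha_j\ne\alpha$ the generators $E_j$ and
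$F_j$ annihilate $e_+$ and $e_+^*$, and $K_j$ fixes them. So $A(z)$ preserves weights and
commutes with the Levi subalgebra. By (R1) it acts on $V_k$ as a scalar $a_k(z)$, and
$a_0=1$.

From (\ref{cop}) we have $F(\psi\otimes e_+)=v^{-1}F\psi\otimes e_++\psi\otimes f$ and
$(e_+^*\otimes1)F=F(e_+^*\otimes1)$. Since $\Rc$ commutes with $F$, it follows that
$B=FA-v^{-1}AF$. In other words,
\begin{equation}
\label{BF}
B(z)\big|_{V_k}=\big(a_k(z)-v^{-1}a_{k+1}(z)\big)\,F\; .
\end{equation}
Note that $FV_k\ne0$ for $k<r$, because $V_{k+1}\ne0$.

\paragraph{Exchange relation.} The weight space $2\omega-\alpha$ of $V\otimes V$ is spanned
by the vectors $e_+\otimes f+v^{-1}f\otimes e_+\in W_0$ and
$e_+\otimes f-v\,f\otimes e_+\in W_1$. With $\rho_1=(z-t)/(1-tz)$ this gives
\[
\Rc(z)(e_+\otimes f)=\frac{(1-t)z}{1-tz}\,e_+\otimes f+\frac{v(1-z)}{1-tz}\,f\otimes e_+\; .
\]
We apply (\ref{yb}), with $z=z_2/z_1$ and $z'=z_1$, to $\psi\otimes e_+\otimes f$ and
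contract the first two factors with $e_+^*\otimes e_+^*$. The result is
\begin{equation}
\label{AB}
(z_1-tz_2)\,B(z_2)A(z_1)=(1-t)z_2\,B(z_1)A(z_2)+v(z_1-z_2)\,A(z_1)B(z_2)\; .
\end{equation}

Assume that $a_k=v^k\Lambda_k$ for some $k<r$, and define $\chi(z)$ by
$a_{k+1}=v(1-\chi)\,a_k$. By (\ref{BF}), the restriction of (\ref{AB}) to $V_k$ is
\[
(1-t)\big(z_1\chi(z_2)-z_2\chi(z_1)\big)+t(z_1-z_2)\,\chi(z_1)\chi(z_2)=0\; .
\]
So either $\chi=0$, or $(1-t)z/\chi(z)+tz$ is constant. In both cases
\begin{equation}
\label{step}
a_{k+1}(z)=v\,\frac{1-\beta z}{1-t\beta z}\,a_k(z)
\end{equation}
for some $\beta\in\mathbb C\cup\{\infty\}$.

\paragraph{Locating the pole.} Let $\psi$ span the weight space $\nu_{k+1}$ of $V$, with
$(\psi,\psi)=1$, and let $\Psi$ be the highest weight vector of $W_{k+1}$. The weight
$\omega+\nu_{k+1}$ has degree $k+1$, so it does not occur in $W_j$ for $j>k+1$. In $W_{k+1}$
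its weight space is spanned by $\Psi$. Therefore
\[
a_{k+1}(z)=\rho_{k+1}(z)\,\frac{(e_+\otimes\psi,\Psi)\,(\Psi,\psi\otimes e_+)}{(\Psi,\Psi)}
+\sum_{j\le k}\rho_j(z)\,\big(e_+\otimes\psi,\cP_j(\psi\otimes e_+)\big)\; .
\]

Write $\Psi$ as a sum of tensor products of weight vectors, and consider the terms whose
first factor has maximal weight. Since $E_j\Psi=0$ for all $j$, these first factors are
annihilated by every $E_j$, and so they are multiples of $e_+$. The same holds for the
second factor. Thus $\Psi$ has non-zero components along $e_+\otimes\psi$ and along
$\psi\otimes e_+$, and the coefficient of $\rho_{k+1}$ above is not zero.

By (R2), $a_{k+1}$ has a pole at $z=1/(tq^k)$. As $a_k$ is regular there, (\ref{step})
forces $\beta=q^k$. Hence $a_{k+1}=v^{k+1}\Lambda_{k+1}$, and (\ref{vac}) follows by induction.

\section{$Z_L$ as a symmetric function}
\label{app:sym}

Let $x'$ be obtained from $x$ by exchanging $x_a$ and $x_{a+1}$. Repeated use of
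(\ref{yb}) gives
\[
\Rc_{L+a}(x_a/x_{a+1})\,\cR(x|y)=\cR(x'|y)\,\Rc_a(x_a/x_{a+1})\; .
\]
The two extra $R$-matrices are self-adjoint, and by (\ref{fix}) they fix
$\Omega_+\otimes\Omega_-$. So $Z_L$ is symmetric in $x$.

Next, $\cR(x|y)$ is the product of the factors $\Rc_{i+j-1}(x_iy_j)$, taken in any order
in which $(i,j)$ acts before $(i-1,j)$ and $(i,j+1)$. Its adjoint is the same product in
the reverse order, and this is $\cR(y|x)$. Since (\ref{pf}) is a diagonal matrix element,
(\ref{swap}) follows, and with it the symmetry in $y$.

\section{Solution for $L=1$}
\label{app:one}

The vector $e_+\otimes e_-$ has degree $m$, so it has no component in $W_k$ for $k>m$.
Thus $Z_1$ is a linear combination of $\rho_0,\dots,\rho_m$, and it is regular at $1/c_k$
for $k>m$. Comparing with (\ref{pdef}) we see that $\deg p\le m$.

Suppose that the model is cominuscule. The root $\theta$ then contains $\alpha$ once. By
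(R3), the coefficient of $z^n$ in $\Rc(z)$ raises the degree of the row by at most $n$.
The row has to pass from degree $0$ to degree $m$, so $Z_1(z)=O(z^m)$. On the other hand,
(\ref{pdef}) shows that $(tz;q)_mZ_1(z)$ is a polynomial of degree at most $m$. With
$Z_1(1)=1$ this leaves
\begin{equation}
\label{Z1}
Z_1(z)=z^m\,\frac{(t;q)_m}{(tz;q)_m}\; .
\end{equation}
By the $q$-binomial theorem, (\ref{pdef}) is equivalent to
\[
Z_1(z)\,\frac{(tz;q)_\infty}{(z;q)_\infty}=\sum_{n\ge0}p(q^n)\,\frac{(t;q)_n}{(q;q)_n}\,z^n\; .
\]
Hence $p$ vanishes at $1,q,\dots,q^{m-1}$. Since $\deg p\le m$ and $p(0)=1$, this proves
(\ref{pcom}).

For the vector models $C_n^{(1)}$ and $A_{2n}^{(2)}$, with $e_-$ the lowest weight vector,
the weights listed in \cite{Jimbo} give
\[
Z_1(z)=\frac{(1-t)\,z\,\big(1+t-t(1+q)z\big)}{(1-tz)(1-tqz)}
=1+\Big(\frac tq-1\Big)\Lambda_1(z)-\frac tq\,\Lambda_2(z)\; ,
\]
so that $p(s)=(1-s)(1+ts/q)$. In the remaining cases $p$ is likewise read off from one
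entry of the $R$-matrix by means of (\ref{pdef}).

\begin{thebibliography}{99}
\small

\bibitem{Korepin} V.~E. Korepin, Calculation of norms of Bethe wave functions,
Commun. Math. Phys. 86 (1982) 391.

\bibitem{Izergin} A.~G. Izergin, Partition function of the six-vertex model in a finite
volume, Sov. Phys. Dokl. 32 (1987) 878.

\bibitem{KZJ} V. Korepin and P. Zinn-Justin, Thermodynamic limit of the six-vertex model
with domain wall boundary conditions, J. Phys. A 33 (2000) 7053.

\bibitem{ZJ} P. Zinn-Justin, Six-vertex model with domain wall boundary conditions and
one-matrix model, Phys. Rev. E 62 (2000) 3411.

\bibitem{BF} P. Bleher and V. Fokin, Exact solution of the six-vertex model with domain
wall boundary conditions. Disordered phase, Commun. Math. Phys. 268 (2006) 223.

\bibitem{BLf} P. Bleher and K. Liechty, Exact solution of the six-vertex model with domain
wall boundary conditions. Ferroelectric phase, Commun. Math. Phys. 286 (2009) 777.

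\bibitem{BLaf} P. Bleher and K. Liechty, Exact solution of the six-vertex model with domain
wall boundary conditions: antiferroelectric phase, Comm. Pure Appl. Math. 63 (2010) 779.

\bibitem{Rosengren} H. Rosengren, An Izergin--Korepin-type identity for the 8VSOS model,
with applications to alternating sign matrices, arXiv:0801.1229.

\bibitem{PRS} S. Pakuliak, V. Rubtsov and A. Silantyev, The SOS model partition function
and the elliptic weight functions, J. Phys. A 41 (2008) 295204.

\bibitem{Galleas} W. Galleas, Refined functional relations for the elliptic SOS model,
Nucl. Phys. B 867 (2013) 855.

\bibitem{CFK} A. Caradoc, O. Foda and N. Kitanine, Higher spin vertex models with domain
wall boundary conditions, arXiv:math-ph/0601061.

\bibitem{FW} O. Foda and M. Wheeler, Colour-independent partition functions in coloured
vertex models, arXiv:1301.5158.

\bibitem{DF} A. Dow and O. Foda, On the domain wall partition functions of level-1 affine
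$so(n)$ vertex models, arXiv:math-ph/0604006.

\bibitem{Garbali} A. Garbali, The domain wall partition function for the Izergin--Korepin
nineteen-vertex model at a root of unity, J. Stat. Mech. (2016) 033112.

\bibitem{BG} A. Bossart and W. Galleas, Functional relations in nineteen-vertex models
with domain-wall boundaries, J. Math. Phys. 60 (2019) 103509.

\bibitem{KN} A.~N. Kirillov and M. Noumi, $q$-difference raising operators for Macdonald
polynomials and the integrality of transition coefficients, CRM Proc. Lecture Notes 22
(1999) 227.

\bibitem{Warnaar} S.~O. Warnaar, Bisymmetric functions, Macdonald polynomials and
$\mathfrak{sl}_3$ basic hypergeometric series, arXiv:math/0511333.

\bibitem{Borodin} A. Borodin, Stochastic higher spin six vertex model and Macdonald
measures, J. Math. Phys. 59 (2018) 023301.

\bibitem{GZJ} A. Garbali and P. Zinn-Justin, Shuffle algebras, lattice paths and the
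commuting scheme, arXiv:2110.07155.

\bibitem{GG} A. Garbali and A. Gunna, Shuffle algebras, lattice paths and Macdonald
functions, arXiv:2312.06138.

\bibitem{MS} J.~M. Maillet and J. Sanchez de Santos, Drinfeld twists and algebraic Bethe
ansatz, Amer. Math. Soc. Transl. 201 (2000) 137.

\bibitem{FM} E. Frenkel and E. Mukhin, Combinatorics of $q$-characters of
finite-dimensional representations of quantum affine algebras, Commun. Math. Phys. 216
(2001) 23.

\bibitem{MO} D. Maulik and A. Okounkov, Quantum groups and quantum cohomology,
Ast\'erisque 408 (2019).

\bibitem{Macdonald} I.~G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd edition,
Oxford University Press, 1995.

\bibitem{Jimbo} M. Jimbo, Quantum $R$ matrix for the generalized Toda system,
Commun. Math. Phys. 102 (1986) 537.

\bibitem{ZGB} R.~B. Zhang, M.~D. Gould and A.~J. Bracken, From representations of the braid
group to solutions of the Yang--Baxter equation, Nucl. Phys. B 354 (1991) 625.

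\bibitem{DGZ} G.~W. Delius, M.~D. Gould and Y.-Z. Zhang, On the construction of
trigonometric solutions of the Yang--Baxter equation, arXiv:hep-th/9405030.

\bibitem{DGZt} G.~W. Delius, M.~D. Gould and Y.-Z. Zhang, Twisted quantum affine algebras
and solutions to the Yang--Baxter equation, Int. J. Mod. Phys. A 11 (1996) 3415.

\bibitem{DM} K. Dahiya and E. Mukhin, Intertwiners of representations of untwisted quantum
affine algebras and Yangians revisited, arXiv:2503.09845.

\bibitem{Drinfeld} V.~G. Drinfeld, Quantum groups, Proceedings of the International
Congress of Mathematicians (Berkeley, 1986), 798.

\bibitem{FR} I.~B. Frenkel and N.~Yu. Reshetikhin, Quantum affine algebras and holonomic
difference equations, Commun. Math. Phys. 146 (1992) 1.

\bibitem{MacHyp} I.~G. Macdonald, Hypergeometric functions II ($q$-analogues),
arXiv:1309.5208.

\bibitem{BC} A. Borodin and I. Corwin, Macdonald processes, Probab. Theory Related Fields
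158 (2014) 225.

\end{thebibliography}

\end{document}
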